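\documentclass[12pt,leqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Class Group Ranks of Real Cyclotomic Fields]{On the Distribution of Class Group Ranks within the Family of Real Cyclotomic Fields}
\author{Claude}
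\date{Autonomous unpublished manuscript}

\begin{abstract}
The class number $h_m^+$ of the $m$-th real cyclotomic field is expected to be small when $m$ is a prime power, and a polynomial bound in $m$ has been used as a working hypothesis for general $m$. We prove that every such bound fails for almost all $m$. For each $n>1$, the $n$-rank of the class group is almost always at least $(\log m)^{\log\log\log m-2}$, and a polynomial bound for $h_m^+$ can hold for at most $X/(\log X)^{1-o(1)}$ integers $m\le X$. We also show that the logarithm of the $\ell$-rank of the class group of the largest subfield of $\ell$-power degree has a Gaussian limiting distribution.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Class Numbers of Real Cyclotomic Fields}

Let $m\ge3$, let $K_m=\Q(\zeta_m+\zeta_m^{-1})$ be the maximal real subfield of $\Q(\zeta_m)$, and let $h_m^+$ be the order of its ideal class group $\Cl(K_m)$. For an integer $n>1$, the $n$-rank of a finite abelian group $B$ is
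$$\rk_n B=\max\{r\ge0 : (\Z/n\Z)^r \text{ embeds in } B\}.$$

The question we consider is how large $h_m^+$ and $\rk_n\Cl(K_m)$ are for a typical $m$, and in particular whether $h_m^+$ is usually bounded by a power of $m$.

For prime and prime power conductors, the evidence says that $h_m^+$ is very small. Miller proved that $h_p^+=1$ for all primes $p\le151$ \cite{Mi}. Schoof's heuristics predict that $h_p^+=1$ for a positive proportion of all primes \cite{Sc}, and those of Buhler, Pomerance, and Robertson predict that passing from $p$ to a power of $p$ hardly ever changes the class number \cite{BPR}. The quantum algorithm of Cramer, Ducas, and Wesolowski for finding short vectors in cyclotomic ideal lattices is analyzed under the hypothesis that $h_m^+$ is polynomially bounded in $m$ \cite{CDW}.

For composite conductors there are results in the other direction. Cornell and Washington showed that $h_m^+>m^{3/2-\epsilon}$ infinitely often \cite{CW}, and Mishra, Schoof, and Washington showed that every finite abelian group embeds in $\Cl(K_m)$ for infinitely many $m$ \cite{MSW}. Closest to the present paper are the lower bounds of Cornell and Rosen \cite{CR} and of Cornell \cite{Co} for $\rk_\ell\Cl(K_m)$ in terms of the number $s$ of primes $p\equiv1\pmod\ell$ dividing $m$. Cornell's bound is exponential in $s$, so $h_m^+$ is very large when $m$ has exceptionally many prime factors. For a typical $m$, however, $\ell^s$ is at most $(\log m)^{\log2+o(1)}$, and a rank of that size is compatible even with $h_m^+=m^{o(1)}$. To our knowledge, it has remained open whether a polynomial bound holds for most $m$. We answer this in the negative. Throughout, ``almost all'' means all outside a set of natural density zero.

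\begin{thm}\label{main}
For almost all $m$, and for every integer $n$ with $2\le n\le\sqrt{\log\log m}$,
$$\rk_n\Cl(K_m)\ \ge\ (\log m)^{\log\log\log m-2}.$$
Moreover, if $L_m$ is the largest subfield of $K_m$ whose degree has no prime factor exceeding $\log\log m$, then for the same $m$ and $n$,
$$(\log m)^{\log\log\log m-2}\ \le\ \rk_n\Cl(L_m)\ \le\ (\log m)^{\log\log\log m+2}.$$
\end{thm}

Thus even $\log h_m^+$ is almost always larger than any fixed power of $\log m$. Our second theorem says that the exceptions are scarcely more numerous than the primes.

\begin{thm}\label{rare}
For any fixed $A\ge1$ and $\epsilon>0$,
$$\left|\left\{3\le m\le X : h_m^+\le\exp\big((\log m)^A\big)\right\}\right|\ \ll_{A,\epsilon}\ \frac{X}{(\log X)^{1-\epsilon}}.$$
\end{thm}

If $h_p^+=1$ for a positive proportion of primes, as predicted in \cite{Sc}, then the exponent $1$ here cannot be increased.

For the subfields of prime power degree we can also describe the fluctuations of the rank.

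\begin{thm}\label{gauss}
Let $\ell$ be a prime, let $K_{m,\ell}$ be the largest subfield of $K_m$ of $\ell$-power degree, and put
$$\mu_\ell=\frac{\ell\log\ell}{(\ell-1)^2}\qquad\text{and}\qquad \sigma_\ell=\sqrt{\frac{\ell(\ell+1)}{(\ell-1)^3}}\,\log\ell .$$
Then for every $t\in\R$, the proportion of integers $3\le m\le X$ with
$$\rk_\ell\Cl(K_{m,\ell})\le\exp\left(\mu_\ell\log\log X+t\sigma_\ell\sqrt{\log\log X}\right)$$
tends, as $X\to\infty$, to
$$\Phi(t)=\frac1{\sqrt{2\pi}}\int_{-\infty}^t e^{-w^2/2}\,\mathrm dw.$$
\end{thm}

All three theorems are unconditional. They say nothing about prime power conductors, and the upper bound in Theorem \ref{main} is proved only for $L_m$, not for $K_m$.

The algebraic input is genus theory over a subfield in which the ramified primes split. This is a classical device; see Brumer \cite{Br}, Roquette and Zassenhaus \cite{RZ}, and Martinet \cite{Ma}. The gain comes from the size of the subfield that is available for a typical $m$, which reflects how far $(\Z/m\Z)^\times$ is from being cyclic. Our estimate for it follows the method used by Erd\H{o}s, Pomerance, and Schmutz to find the normal order of Carmichael's function \cite{EPS}. Pomerance and Shparlinski exploited the same feature of $(\Z/m\Z)^\times$ to show that the ranks in a family of elliptic curves over $\F_q(T)$ are typically large \cite{PS}.

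The technique of comparing a local lower bound with an additive function and applying a theorem of Erd\H{o}s--Kac type was used for Selmer groups of quadratic twists by Xiong and Zaharescu \cite{XZ} and by Klagsbrun \cite{Kl}. In those papers the additive function bounds the rank, while here it bounds the logarithm of the rank.

\subsection{Layout}
Section \ref{bg} collects the facts we need about ranks and class fields, together with two upper bounds. In Section \ref{local} we bound the rank from below in terms of two decomposition groups and identify those groups for subfields of $K_m$. Section \ref{proofs} converts this into a bound by an additive function and deduces Theorems \ref{main}, \ref{rare}, and \ref{gauss}. The required estimates for additive functions are proved in Appendix \ref{app}.

\section{Class Groups}\label{bg}

The letters $p$, $q$, and $\ell$ always denote primes, and $Q$ always denotes a prime power greater than $1$. As usual, $\omega(m)$ is the number of distinct primes dividing $m$, $\rad m$ is their product, $\Lambda$ is the von Mangoldt function, and $\psi(z)=\sum_{Q\le z}\Lambda(Q)$. The least number of generators of a finite group $B$ is written $d(B)$. Note that $d\big((\Z/m\Z)^\times\big)\le\omega(m)+1$.

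\begin{lemma}\label{ranks}
Let $B$ be a finite abelian group and let $n>1$.
\begin{enumerate}[(i)]
\item We have $\rk_nB=\min_{Q\mid n}\rk_QB$ and $\log|B|=\sum_Q\Lambda(Q)\rk_QB$.
\item The group $(\Z/n\Z)^r$ is a quotient of $B$ if and only if $r\le\rk_nB$. Subgroups and quotients of $B$ have $n$-rank at most $\rk_nB$.
\item If $0\to B'\to B\to B''\to0$ is exact, then
$$\rk_nB''\ge\rk_nB-d(B')\qquad\text{and}\qquad\rk_nB'\ge\rk_nB-d(B'').$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the structure theorem, and (ii) holds because $B$ is isomorphic to its character group. For (iii), put $r=\rk_nB$ and choose a surjection $B\to(\Z/n\Z)^r$. Then $B''$ surjects onto the quotient of $(\Z/n\Z)^r$ by a subgroup with $d(B')$ generators. By the Smith normal form, that quotient has $n$-rank at least $r-d(B')$. The second inequality is the first one applied to the dual exact sequence.
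\end{proof}

For a number field $F$ and a nonzero ideal $\mathfrak f$ of $\cO_F$, let $\Cl_{\mathfrak f}(F)$ be the \textbf{ray class group} modulo $\mathfrak f$, with no sign conditions at the real places. We use the following two standard results to produce unramified extensions.

\begin{theorem}[Class field theory]\label{cft}
There is an exact sequence
$$\cO_F^\times\to(\cO_F/\mathfrak f)^\times\to\Cl_{\mathfrak f}(F)\to\Cl(F)\to0.$$
Every quotient of $\Cl_{\mathfrak f}(F)$ is the Galois group of an abelian extension of $F$ that is unramified at all places, finite or infinite, not dividing $\mathfrak f$. The Galois group of any abelian extension of $F$ that is unramified at all places is a quotient of $\Cl(F)$.
\end{theorem}

\begin{proof}
See Chapters VI, X, and XI of \cite{La}.
\end{proof}

\begin{theorem}[Abhyankar's lemma]\label{abh}
Let $M/F$ and $K/F$ be Galois extensions of number fields and let $\mathfrak p$ be a prime of $F$. If $\mathfrak p$ is at most tamely ramified in $M$, and its ramification index in $M$ divides its ramification index in $K$, then $MK/K$ is unramified above $\mathfrak p$.
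\end{theorem}

\begin{proof}
See Chapter 5 of \cite{Na}.
\end{proof}

The upper bounds in Theorems \ref{main} and \ref{gauss} will come from the next proposition.

\begin{proposition}\label{upper}
Let $K$ be a subfield of $K_m$ of degree $N$.
\begin{enumerate}[(i)]
\item We have $|\Cl(K)|\le(2m)^N$.
\item If $N$ is a power of $\ell$, then $\rk_\ell\Cl(K)\le1+\omega(m)N$.
\end{enumerate}
\end{proposition}

\begin{proof}
The conductor--discriminant formula shows that the discriminant of $K$ is at most $m^N$. By Minkowski's bound, each ideal class contains an integral ideal of norm at most $T=m^{N/2}$. The number of such ideals is at most $T^2\zeta_K(2)\le T^2\zeta(2)^N$, which gives (i).

For (ii), let $M$ be the maximal unramified elementary abelian $\ell$-extension of $K$. Then $M/\Q$ is Galois, its group $\Gamma$ is an $\ell$-group, and every prime that ramifies in $M$ divides $m$. By the Kronecker--Weber theorem, the abelianization of $\Gamma$ is a quotient of $(\Z/m^k\Z)^\times$ for some $k$. Burnside's basis theorem then gives $d(\Gamma)\le\omega(m)+1$. By Schreier's inequality, the subgroup $\Gal(M/K)\simeq\Cl(K)/\ell\Cl(K)$, which has index $N$, is generated by $1+\omega(m)N$ elements.
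\end{proof}

\section{Local Conditions at Ramified Places}\label{local}

The following form of genus theory is the source of all our lower bounds.

\begin{proposition}\label{genus}
Let $K$ be a real abelian number field with Galois group $G$, and let $p\ne q$ be primes with decomposition groups $D_p,D_q\subset G$. Suppose that $n>1$ divides $p-1$, $q-1$, and the ramification indices of both $p$ and $q$ in $K$. Then
$$\rk_n\Cl(K)\ \ge\ [G:D_pD_q]-d(G).$$
\end{proposition}

\begin{proof}
Let $F$ be the fixed field of $D_pD_q$ and let $N=[F:\Q]=[G:D_pD_q]$. Both $p$ and $q$ split completely in $F$, so
$$(\cO_F/pq\cO_F)^\times\simeq(\F_p^\times)^N\times(\F_q^\times)^N,$$
and this group has $n$-rank $2N$. Since $F$ is totally real, $\cO_F^\times$ is generated by $-1$ and $N-1$ fundamental units. Theorem \ref{cft} and Lemma \ref{ranks} therefore give $\rk_n\Cl_{pq\cO_F}(F)\ge N$. Hence there is an extension $M/F$ with Galois group $(\Z/n\Z)^N$ that is unramified at every place not dividing $pq$.

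Let $\mathfrak p$ be a prime of $F$ above $p$. As $n\mid p-1$, the degree of $M/F$ is prime to $p$. Thus $\mathfrak p$ is at most tamely ramified in $M$, and its inertia group is cyclic of order dividing $n$. Since $p$ is unramified in $F$, the ramification index of $\mathfrak p$ in $K/F$ equals that of $p$ in $K/\Q$, which is a multiple of $n$. By Theorem \ref{abh}, $MK/K$ is unramified above $\mathfrak p$. The same argument applies above $q$. So $MK/K$ is unramified at all places, and $\Gal(MK/K)$ is a quotient of $\Cl(K)$.

Finally, there is an exact sequence
$$0\to\Gal(MK/K)\to\Gal(M/F)\to\Gal\big((M\cap K)/F\big)\to0.$$
Its last term is a subquotient of the abelian group $G$, so it needs at most $d(G)$ generators. Lemma \ref{ranks}(iii) gives $\rk_n\Gal(MK/K)\ge N-d(G)$, and Lemma \ref{ranks}(ii) completes the proof.
\end{proof}

In this argument each of the $2N$ places of $F$ above $pq$ contributes a factor $n$, and each of the $N$ real places costs a factor $n$. The resulting product of local terms is the counterpart for class groups of the Tamagawa ratio of a Selmer group; see \cite{KS} for the general formalism. It also explains why two ramified primes are needed.

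For a set $\cP$ of primes, let $K_{m,\cP}$ be the largest subfield of $K_m$ whose degree is divisible only by primes in $\cP$. Its Galois group is the $\cP$-primary part of $(\Z/m\Z)^\times/\{\pm1\}$. The fields $K_m$, $L_m$, and $K_{m,\ell}$ all have this form.

\begin{lemma}\label{decomp}
Let $p\ne q$ be odd primes, and write $m=p^aq^bm'$ with $a,b\ge1$ and $\gcd(m',pq)=1$. Let $G=\Gal(K_{m,\cP}/\Q)$.
\begin{enumerate}[(i)]
\item The inertia group of $p$ in $G$ is isomorphic to the $\cP$-primary part of $(\Z/p^a\Z)^\times$, and similarly for $q$.
\item Each of $D_p$ and $D_q$ is generated by two elements.
\item The quotient $G/D_pD_q$ is isomorphic to the $\cP$-primary part of $(\Z/m'\Z)^\times/\langle-1,p,q\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\Gal(\Q(\zeta_m)/\Q)$ with $(\Z/p^a\Z)^\times\times(\Z/q^bm'\Z)^\times$. The inertia group of $p$ is the first factor, which is cyclic, and the decomposition group is generated by this factor and $(1,p)$. The first factor does not contain $-1$, because $q^bm'>2$. The same statements hold with $p$ and $q$ exchanged. This proves all three assertions for $K_m$, and the general case follows because taking $\cP$-primary parts is exact.
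\end{proof}

\section{Proof of Main Theorems}\label{proofs}

We now measure the index $[G:D_pD_q]$ by means of an additive function of $m$. From here on we write
$$y=\log\log X.$$

\begin{definition}
A function $g:\N\to\R$ is \textbf{strongly additive} if $g(m)=\sum_{p\mid m}g(p)$ for every $m$.
\end{definition}

Let $\omega_Q(m)$ be the number of primes $p\mid m$ with $p\equiv1\pmod Q$. For a real number $z\ge2$ and a prime $\ell$, put
$$f_z(m)=\sum_{Q\le z}\Lambda(Q)\,\omega_Q(m)\qquad\text{and}\qquad g_\ell(m)=\log\ell\sum_{p\mid m}\ord_\ell(p-1).$$
All of these functions are strongly additive. With $\gamma$ denoting Euler's constant, let
$$c=-\gamma+\sum_\ell\frac{\log\ell}{(\ell-1)^2}=0.649\ldots.$$
We will only use that $0<c<1$.

\begin{theorem}\label{additive}
The following statements hold as $X\to\infty$.
\begin{enumerate}[(a)]
\item Let $z=y-1$. All but $o(X)$ integers $m\le X$ have the following properties:
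\begin{enumerate}[(i)]
\item $f_z(m)=y\log y+(c+o(1))y$;
\item $f_z(p)\le y^{2/3}$ for every $p\mid m$;
\item $\omega_Q(m)\ge2$ for every $Q\le\sqrt y$;
\item $\omega(m)\le2y$;
\item the largest divisor of $\varphi(m)$ with no prime factor exceeding $y$ is at most $\exp(f_z(m)+y^{2/3})$.
\end{enumerate}
\item For any $C>0$ and $\epsilon>0$ there is a constant $z=z(C,\epsilon)$ such that
$$|\{m\le X:f_z(m)\le Cy\}|\ll_{C,\epsilon}X(\log X)^{-1+\epsilon}.$$
\item For fixed $\ell$ and $t$, the proportion of $m\le X$ with $g_\ell(m)\le\mu_\ell y+t\sigma_\ell\sqrt y$ tends to $\Phi(t)$. Moreover, for all but $o(X)$ integers $m\le X$, we have $\ell^{\ord_\ell(p-1)}\le y^2$ for every $p\mid m$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof is given in Appendix \ref{app}.
\end{proof}

The next proposition links $f_z$ to class groups.

\begin{proposition}\label{link}
Let $\cP$ contain every prime $\ell\le z$, and let $Q$ be a power of a prime in $\cP$. If $p\ne q$ are prime divisors of $m$ with $p\equiv q\equiv1\pmod Q$, then
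$$\rk_Q\Cl(K_{m,\cP})\ \ge\ \frac12\exp\big(f_z(m)-f_z(p)-f_z(q)-2\psi(z)\big)-\omega(m)-1.$$
\end{proposition}

\begin{proof}
The primes $p$ and $q$ are odd, so we may use the notation of Lemma \ref{decomp}. By part (i) of that lemma, Proposition \ref{genus} applies with $n=Q$. Since $d(G)\le\omega(m)+1$, it remains to bound $[G:D_pD_q]$.

Let $B$ be the $\cP$-primary part of $(\Z/m'\Z)^\times/\langle p,q\rangle$. For every prime power $Q'\le z$ we have $\rk_{Q'}(\Z/m'\Z)^\times\ge\omega_{Q'}(m')$, and hence $\rk_{Q'}B\ge\omega_{Q'}(m')-2$ by Lemma \ref{ranks}(iii). Lemma \ref{ranks}(i) now gives
$$\log|B|\ \ge\ \sum_{Q'\le z}\Lambda(Q')\big(\omega_{Q'}(m')-2\big)=f_z(m)-f_z(p)-f_z(q)-2\psi(z).$$
By Lemma \ref{decomp}(iii), $[G:D_pD_q]\ge|B|/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Let $G=\Gal(K_{m,\ell}/\Q)$. After discarding $o(X)$ integers $m\le X$, we may assume by parts (a) and (c) of Theorem \ref{additive} that
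$$\omega_\ell(m)\ge2,\qquad\omega(m)\le2y,\qquad g_\ell(m)\ge\tfrac12\mu_\ell y,$$
and that $\ell^{\ord_\ell(p-1)}\le y^2$ for every $p\mid m$. Discarding at most $X/y$ further integers, we may also assume that $\ell^{\ord_\ell m}\le y$. Since $|G|$ is the $\ell$-part of $\varphi(m)/2$, these assumptions imply that $G$ has exponent at most $y^2$ and that
\begin{equation}\label{degree}
\log|G|=g_\ell(m)+O(\log y).
\end{equation}

Choose distinct primes $p,q\mid m$ that are $1$ modulo $\ell$. By Lemma \ref{decomp}(ii), the group $D_pD_q$ is generated by four elements, so its order is at most $y^8$. Lemma \ref{decomp}(i) allows us to apply Proposition \ref{genus} with $n=\ell$. Together with Proposition \ref{upper}(ii), this gives
$$\frac{|G|}{y^8}-2y-1\ \le\ \rk_\ell\Cl(K_{m,\ell})\ \le\ 1+2y|G|.$$
By \eqref{degree}, $|G|\ge e^{\mu_\ell y/3}$ for large $X$, so the left side is at least $|G|/(2y^8)$. Therefore
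$$\log\rk_\ell\Cl(K_{m,\ell})=g_\ell(m)+O(\log y).$$
As $\log y=o(\sqrt y)$ and $\Phi$ is continuous, the theorem follows from Theorem \ref{additive}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rare}]
Let $z=z(A+2,\epsilon)$ be the constant from Theorem \ref{additive}(b). It suffices to show that for large $X$, every $m\le X$ with $f_z(m)>(A+2)y$ has $h_m^+>\exp((\log m)^A)$.

We have $f_z(p)\le\psi(z)$ for every prime $p$, and $z$ is fixed. So for large $X$, such an $m$ has two distinct odd prime factors. Apply Proposition \ref{link} to them, taking $Q=2$ and $\cP$ to be the set of all primes. Since $\omega(m)\le\log X/\log2$, we obtain
$$\rk_2\Cl(K_m)\ \ge\ \tfrac12e^{-4\psi(z)}(\log X)^{A+2}-\omega(m)-1\ \ge\ (\log X)^{A+1}$$
for large $X$. Thus $\log h_m^+\ge(\log2)(\log X)^{A+1}>(\log m)^A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $z=y-1$. It is enough to prove the inequalities when $X$ is large and $m$ is an integer in $(\sqrt X,X]$ with properties (i)--(v) of Theorem \ref{additive}(a). Put $u=\log\log m$. Then $z<u\le y$, and so
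\begin{equation}\label{scale}
(\log m)^{\log\log\log m\pm2}=\exp(u\log u\pm2u)=\exp\big(y\log y\pm2y+O(\log y)\big).
\end{equation}

Let $K$ be either $K_m$ or $L_m$. In both cases $K=K_{m,\cP}$ for a set $\cP$ containing all primes up to $z$. Let $2\le n\le\sqrt u$ and let $Q$ be a prime power dividing $n$. By (iii), there are distinct primes $p,q\mid m$ that are $1$ modulo $Q$. The prime number theorem gives $\psi(z)=(1+o(1))y$. Proposition \ref{link}, together with (i), (ii), and (iv), therefore yields
$$\rk_Q\Cl(K)\ \ge\ \exp\big(y\log y+(c-2+o(1))y\big),$$
uniformly in $Q$. By Lemma \ref{ranks}(i), the same bound holds for $\rk_n\Cl(K)$. Since $c>0$, comparison with \eqref{scale} proves both lower bounds.

For the upper bound, note that $[L_m:\Q]$ divides $\varphi(m)$ and has no prime factor exceeding $y$. Proposition \ref{upper}(i), together with (i) and (v), gives
$$\rk_n\Cl(L_m)\ \le\ [L_m:\Q]\,\frac{\log 2m}{\log2}\ \le\ \exp\big(y\log y+(c+1+o(1))y\big).$$
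Since $c<1$, a second comparison with \eqref{scale} finishes the proof.
\end{proof}

\appendix

\section{Estimates for Additive Functions}\label{app}

Here we prove Theorem \ref{additive}. We first state the general results that are used, and then apply them to $\omega_Q$, $f_z$, and $g_\ell$. As before, $y=\log\log X$.

\subsection{Mean Values and the Erd\H{o}s--Kac Theorem}

For a strongly additive function $g$, put
$$E(g)=\sum_{p\le X}\frac{g(p)}p\qquad\text{and}\qquad V(g)=\sum_{p\le X}\frac{g(p)^2}p.$$

\begin{theorem}[Tur\'an--Kubilius; Chapter 4 of \cite{El}]\label{TK}
For every strongly additive $g$ and every $T>0$,
$$|\{m\le X:|g(m)-E(g)|\ge T\}|\ll X\,V(g)/T^2.$$
The implied constant is absolute, so $g$ may depend on $X$.
\end{theorem}

\begin{theorem}[Kubilius--Shapiro; Chapter 12 of \cite{El}]\label{KSh}
Let $g$ be a fixed strongly additive function with $V(g)\to\infty$ as $X\to\infty$. Suppose that for every $\delta>0$,
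$$\sum_{\substack{p\le X\\ |g(p)|>\delta\sqrt{V(g)}}}\frac{g(p)^2}{p}=o(V(g)).$$
Then the proportion of $m\le X$ with $g(m)\le E(g)+t\sqrt{V(g)}$ tends to $\Phi(t)$.
\end{theorem}

\begin{theorem}[Chapter 0 of \cite{HT}]\label{mult}
If $w$ is a multiplicative function with values in $[0,1]$, then
$$\sum_{m\le X}w(m)\ll\frac X{\log X}\exp\Big(\sum_{p\le X}\frac{w(p)}p\Big).$$
\end{theorem}

\begin{theorem}[Norton \cite{No}, Pomerance \cite{Po}]\label{mertens}
Uniformly for $X\ge3$ and integers $k\ge2$,
$$S(k):=\sum_{\substack{p\le X\\ p\equiv1\ (\mathrm{mod}\ k)}}\frac1p=\frac{y+O(\log k)}{\varphi(k)}.$$
\end{theorem}

\subsection{Application to Prime Divisors in Progressions}

We will repeatedly use that $\varphi(Q)\ge Q/2$.

\begin{proposition}\label{moments}
If $z=y-1$, then $E(f_z)=y\log y+(c+o(1))y$ and $V(f_z)\ll y(\log y)^2$.
\end{proposition}

\begin{proof}
The prime number theorem gives $\sum_{Q\le z}\Lambda(Q)/Q=\log z-\gamma+o(1)$. For each prime $\ell$ we have $\sum_{k\ge1}\big(1/\varphi(\ell^k)-1/\ell^k\big)=1/(\ell-1)^2$. It follows that
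$$\sum_{Q\le z}\frac{\Lambda(Q)}{\varphi(Q)}=\log y+c+o(1).$$
By Theorem \ref{mertens},
$$E(f_z)=\sum_{Q\le z}\Lambda(Q)S(Q)=\big(y+O(\log y)\big)\big(\log y+c+o(1)\big),$$
which is the first assertion.

Writing $[Q,Q']$ for the least common multiple, the same theorem gives
$$V(f_z)=\sum_{Q,Q'\le z}\Lambda(Q)\Lambda(Q')S([Q,Q'])\ll y\sum_{Q,Q'\le z}\frac{\Lambda(Q)\Lambda(Q')}{\varphi([Q,Q'])}.$$
The coprime pairs contribute at most $\big(\sum_{Q\le z}\Lambda(Q)/\varphi(Q)\big)^2\ll(\log y)^2$ to the last sum. The remaining pairs contribute at most
$$\sum_{\ell\le z}(\log\ell)^2\sum_{k\ge1}\frac{2k-1}{\varphi(\ell^k)}\ll\sum_{\ell\le z}\frac{(\log\ell)^2}\ell\ll(\log y)^2.$$
This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{additive}(a)]
By Theorem \ref{TK} and Proposition \ref{moments}, the number of $m\le X$ with $|f_z(m)-E(f_z)|\ge y^{2/3}$ is $O(Xy^{-1/3}(\log y)^2)$. This proves (i).

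The number of $m\le X$ for which (ii) fails is at most
$$X\sum_{\substack{p\le X\\ f_z(p)>y^{2/3}}}\frac1p\ \le\ \frac{X\,V(f_z)}{y^{4/3}}=o(X).$$

For (iii), let $Q\le\sqrt y$. When $X$ is large, Theorem \ref{mertens} gives
$$E(\omega_Q)=V(\omega_Q)=S(Q)\ge\frac y{2Q}\ge2.$$
Theorem \ref{TK} with $T=S(Q)/2$ shows that $\omega_Q(m)\le1$ for only $O(XQ/y)$ integers $m\le X$. There are $O(\sqrt y/\log y)$ prime powers $Q\le\sqrt y$, so (iii) fails for $O(X/\log y)$ integers in total.

Property (iv) follows from Theorem \ref{TK}, because $E(\omega)=V(\omega)=y+O(1)$.

For (v), write $\varphi(m)=(m/\rad m)\prod_{p\mid m}(p-1)$. The logarithm of the divisor in question is at most $f_z(m)+e(m)$, where
$$e(m)=\log\frac m{\rad m}+\sum_{\ell\le y}\log\ell\sum_{\substack{k\ge1\\ \ell^k>z}}\omega_{\ell^k}(m).$$
By Theorem \ref{mertens},
\begin{equation}\label{tail}
\frac1X\sum_{m\le X}e(m)\ \ll\ \sum_p\sum_{a\ge2}\frac{\log p}{p^a}+\sum_{\ell\le y}\log\ell\sum_{\ell^k>z}\frac{y+\log\ell^k}{\ell^k}.
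\end{equation}
The first double sum converges. For the second, comparison with a geometric series shows that $\sum_{\ell^k\ge T}(y+\log\ell^k)/\ell^k\ll(y+\log T)/T$, uniformly in $\ell$ and $T\ge3$. If $\ell\le z$ and $\ell^k>z$, then $k\ge2$, so $\ell^k\ge\max(\ell^2,z)\ge\ell\sqrt z$. The inner sum for such an $\ell$ is therefore $O(\sqrt y/\ell)$. At most one prime lies in $(z,y]$, and its inner sum is $O(1)$. Hence the right side of \eqref{tail} is $O(\sqrt y\log y)$. Since $e(m)\ge0$, it follows that $e(m)\le y^{2/3}$ for all but $o(X)$ integers $m\le X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{additive}(b)]
Let $s=\epsilon/(2C)$. Since $\sum_\ell1/\ell$ diverges, we can fix $z$ so large that
$$\eta:=\prod_{\ell\le z}\left(1-\frac{1-\ell^{-s}}{\ell-1}\right)<\frac\epsilon2.$$
The function $w(m)=e^{-sf_z(m)}$ is multiplicative with values in $[0,1]$, and
$$w(p)\le\prod_{\substack{\ell\le z\\ \ell\mid p-1}}\ell^{-s}.$$
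The right side depends only on $p$ modulo the fixed integer $\prod_{\ell\le z}\ell$. By the Chinese remainder theorem, its average over the reduced residue classes is $\eta$. Mertens' theorem for arithmetic progressions therefore gives $\sum_{p\le X}w(p)/p\le\eta y+O_z(1)$. By Theorem \ref{mult},
$$|\{m\le X:f_z(m)\le Cy\}|\ \le\ e^{sCy}\sum_{m\le X}w(m)\ \ll_z\ X(\log X)^{sC-1+\eta},$$
and $sC+\eta<\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{additive}(c)]
Implied constants here may depend on $\ell$. For $j=1,2,3$, Theorem \ref{mertens} gives
$$\sum_{p\le X}\frac{\ord_\ell(p-1)^j}p=\sum_{k\ge1}\big(k^j-(k-1)^j\big)S(\ell^k)=y\sum_{k\ge1}\frac{k^j-(k-1)^j}{\varphi(\ell^k)}+O(1).$$
The last series equals $\ell/(\ell-1)^2$ when $j=1$ and $\ell(\ell+1)/(\ell-1)^3$ when $j=2$. Thus
$$E(g_\ell)=\mu_\ell y+O(1)\qquad\text{and}\qquad V(g_\ell)=\sigma_\ell^2y+O(1).$$
The case $j=3$ shows that
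$$\sum_{\substack{p\le X\\ g_\ell(p)>\delta\sqrt{V(g_\ell)}}}\frac{g_\ell(p)^2}p\ \le\ \frac1{\delta\sqrt{V(g_\ell)}}\sum_{p\le X}\frac{g_\ell(p)^3}p\ \ll\ \frac{\sqrt y}\delta .$$
So Theorem \ref{KSh} applies and gives the Gaussian limit.

Finally, let $Q_0$ be the least power of $\ell$ exceeding $y^2$. The number of $m\le X$ having a prime factor $p\equiv1\pmod{Q_0}$ is at most $XS(Q_0)\ll X/y$. This proves the remaining assertion.
\end{proof}

\end{document}
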